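\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\alg}{\mathsf{Alg}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\FF}{\textsf{FirstFit}}

\title{Tight Bounds for Online Demand Scheduling with Failovers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Online Demand Scheduling with Failover, each arriving demand must be placed on two of $m$ power devices, so that no device is overloaded in normal operation or after another device fails. Mellou, Molinaro and Zhou introduced the problem and obtained regret $O(\opt^{5/6}\log\opt)$ when the demands are i.i.d.\ from an unknown distribution.

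We show that the optimal regret is $\Theta(\sqrt{\opt})$. A deterministic polynomial-time algorithm loses $O(\sqrt{\opt\log(2/\delta)})$ with probability $1-\delta$, with an absolute constant, and it does so under random-order arrivals as well. For every failover capacity, a lower bound matches this in both $\opt$ and $\delta$, even against algorithms that know the distribution. We also settle the worst-case model. For every failover capacity the best deterministic competitive ratio is $\frac12\pm O(\frac1m)$, and randomization gains at most $O(\frac1{\sqrt m})$.
\end{abstract}

\section{Introduction}

Power limits the number of servers that a data center can host. To survive faults, each rack draws from two power devices, and every device keeps enough headroom to take over the shared load when another one fails. Mellou, Molinaro and Zhou~\cite{MMZ} modeled the resulting placement task as the \textsc{Failover} problem.

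There are $m\ge2$ machines and a failover capacity $B\ge1$. Demands with sizes in $[0,\sigma]$, where $\sigma:=\min\{1,B/2\}$, arrive one at a time. Each is irrevocably assigned to an \emph{edge}, that is, a pair of distinct machines. Let $L_{uv}$ be the total size on edge $uv$, and let $L_u:=\sum_{v\ne u}L_{uv}$. Every machine $u$ must satisfy:
\begin{enumerate}
\item (Nominal) $L_u\le1$.
\item (Failover) $L_u+\max_{v\neq u}L_{uv}\le B$.
\end{enumerate}
Demands cannot be skipped, so an algorithm serves a prefix of the input and then stops. We call the total size $\vol(J)$ of a multiset $J$ its \emph{volume}. Let $\alg$ be the volume of the served prefix, and let $\opt\le m/2$ be the volume of the longest prefix that has a feasible assignment. The \emph{regret} is $\opt-\alg$. Demands of size zero can go on any edge, and we ignore them when packing.

As in~\cite{MMZ}, a \emph{configuration} is a finite multiset $C$ of sizes in $(0,\sigma]$ with $\vol(C)\le1$ and $\vol(C)+\max C\le B$. In a feasible assignment, the demands on each machine form a configuration. The converse holds if no edge carries two demands. Deleting or decreasing elements of a configuration leaves a configuration.

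The next example shows why some regret is unavoidable even when the input distribution is known.

\begin{example}\label{ex}
Let $B=2$. Sizes $0.6$ and $0.4$ are equally likely, and about $\sqrt m$ demands of size $\frac13$ are mixed in. If the $0.6$'s end up in sufficient surplus, each $\frac13$ should share its machines with a $0.6$. If the $0.4$'s end up in surplus, the $\frac13$'s should be packed three to a machine. The surplus has order $\sqrt m$, and its sign is still uncertain after most of the $\frac13$'s have been placed.
\end{example}

\subsection{Our results}

Throughout, $O(\cdot)$ and $\Omega(\cdot)$ hide absolute constants, except in Appendix~\ref{app:fixed}.

For worst-case inputs, \cite{MMZ} achieves competitive ratio $\frac12-O(m^{-1/3})$ and shows that no deterministic algorithm beats $\frac12$ on four machines. This leaves open whether many machines, or randomization, allow a better constant. They do not.

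\begin{thm}\label{thm:worst}
For every $B\ge1$, there is a deterministic poly-time algorithm with competitive ratio $\frac12-O(\frac1m)$. No deterministic algorithm has ratio above $\frac12+O(\frac1m)$, and no randomized algorithm has ratio above $\frac12+O(\frac1{\sqrt m})$ against an oblivious adversary.
\end{thm}

Our main results concern stochastic inputs. In the \emph{i.i.d.\ model}, $n$ sizes are drawn independently from a distribution $\mu$. In the \emph{random-order model}, an arbitrary multiset of $n$ sizes arrives in uniformly random order, and $\mu$ denotes its empirical distribution. For the i.i.d.\ model, \cite{MMZ} obtains regret $O(\opt^{5/6}\log\opt)$ with probability $1-O(\frac1m)$, with constants that depend on $\mu$.

\begin{thm}\label{thm:main}
There is a deterministic poly-time algorithm, which knows only $m$ and $B$, with the following guarantee in both the i.i.d.\ and the random-order model. For every $\delta\in(0,1)$, with probability at least $1-\delta$,
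\[
\alg\ \ge\ \opt-O\Big(\sqrt{\opt\cdot\log(2/\delta)}\Big).
\]
Its expected regret is $O(\sqrt m)$.
\end{thm}

At the confidence level of~\cite{MMZ}, the regret is thus $O(\sqrt{\opt\log\opt})$. The next theorem shows that neither the exponent nor this logarithm can be improved.

\begin{thm}\label{thm:lower}
The following hold for all online algorithms, including randomized ones that know $\mu$ and $n$.
\begin{enumerate}
\item[(a)] There is an absolute constant $\gamma>0$ such that, for all $B\ge1$, $m\ge1/\gamma$ and $\delta\in[e^{-\gamma m},\gamma]$, some distribution $\mu$ on three sizes forces regret at least $\gamma\sqrt{m\log(1/\delta)}$ with probability at least $\delta$ on $n\ge2m$ i.i.d.\ demands. In particular, the minimax expected regret is $\Theta(\sqrt m)$.
\item[(b)] Let $B\ge2$ and $g(m)=o(\sqrt m)$. There is a single distribution $\mu$ that, for infinitely many $m$, forces expected regret at least $g(m)$ on $3m$ i.i.d.\ demands.
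\end{enumerate}
\end{thm}

Part (b) shows that the rate $\sqrt m$ cannot be lowered by allowing constants to depend on $\mu$. Conditioned on its multiset of sizes, an i.i.d.\ sequence is in random order, so part (a) also applies to the random-order model with an unknown multiset.

Along the way we improve the offline machine minimization algorithm of~\cite{MMZ}. If $M$ machines are optimal, its additive error drops from $O(M^{5/6})$ to $O(\sqrt M)$ (Theorem~\ref{thm:off}). We do not claim that this offline bound is tight.

\subsection{Technical Overview}

\paragraph{Worst case (Section~\ref{sec:worst}).} The algorithm is a small modification of the clique algorithm of~\cite{MMZ} that needs only a constant number of size classes. The hard instance leaves every machine about half as full as it could be, and makes progress beyond that point depend on guessing a hidden number.

\paragraph{Stochastic arrivals (Sections~\ref{sec:stoch} and~\ref{sec:conv}).} We keep the idea of packing past demands offline and using the result as a template for future ones. Since $n$ can be far larger than $m$, we measure phases by volume, and we match demands to template slots separately in each dyadic size class. One norm on signed measures then controls both the unmatched volume and the value of the configuration LP. This gives a regret bound, valid for \emph{every} input, in terms of how far windows of the input are from a common size profile. Probability enters only afterwards, to bound that distance.

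\paragraph{Offline minimization (Section~\ref{sec:off}).} The exponent $\frac56$ in~\cite{MMZ} comes from turning configurations into an assignment with one demand per edge, at a cost that grows with the number of demand types. We instead pack each demand once, duplicate the packing, and connect the two copies greedily from the largest demand down. The $k$th demand that this procedure fails to place has size at most $1/\sqrt k$, regardless of the number of types.

\paragraph{Lower bounds (Section~\ref{sec:lower} and Appendix~\ref{app:fixed}).} These develop Example~\ref{ex}.

\subsection{Related work}

We know of no earlier improvement on the bounds of~\cite{MMZ}, and of no earlier regret lower bound for \textsc{Failover}. Baxi et al.~\cite{Baxi} study a richer rack placement model and a sampling-based method for it.

Templates with monotone matching were introduced for Bin Packing by Rhee and Talagrand~\cite{RT}, who obtain regret $O(\sqrt n\log^{3/4}n)$; see also~\cite{ADKS}. The work closest to our online algorithm is that of Liu and Li~\cite{LL}. They achieve $O(\sqrt n)$ regret for Bin Packing with known $n$, under both i.i.d.\ and random-order arrivals, using doubling phases and the smallest-free-slot rule that we also use. Their bound is in terms of the number of items, which in our problem is not bounded by any function of $m$. Our LP rounding is that of Karmarkar and Karp~\cite{KK}, and our weight functions are the analogue of the dual feasible functions of Bin Packing~\cite{Lueker}.

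Using a type of probability about $n^{-1/2}$ to force regret $\sqrt n$ is the idea of Kleinberg's example for the multi-secretary problem, reported by Arlotto and Gurvich~\cite{AG}. Besbes, Kanoria and Kumar~\cite{BKK} show that fixed distributions come close to this rate for that problem. Our worst-case instance adapts the classical Bin Packing adversary with items just below and just above $\frac12$.

\section{The Online Worst-Case Model}\label{sec:worst}

In this section we prove Theorem~\ref{thm:worst}. For $k\ge2$ let $\tau_k:=\min\{\frac1{k-1},\frac Bk\}\ge\frac1k$. A $k$-clique with load at most $\tau_k$ on each edge is feasible. Write $\tau:=\tau_3=\min\{\frac12,\frac B3\}$.

\subsection{Algorithm}

A demand of size $s>\frac1{12}$ has \emph{class} $k$ if $k\ge2$ is the largest index with $s\le\tau_k$, so $k\le12$. As in~\cite{MMZ}, demands of class $k$ go one per edge on $k$-cliques reserved for that class. The remaining demands go on separate $4$-cliques. We fill their edges one at a time, moving to the next edge when the load would exceed $\frac14$. A new clique is opened only when needed, and the algorithm stops if it cannot open one.

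\subsection{Analysis}

Suppose the algorithm stops before the input ends. Then all but $O(1)$ machines lie in finished cliques. A machine in a finished clique of class $k\ge3$ has load more than $(k-1)\tau_{k+1}\ge\frac{k-1}{k+1}\ge\frac12$. A machine in a finished clique of small demands has load more than $3(\frac14-\frac1{12})=\frac12$. If $m_2$ machines hold a demand of class $2$, then
\[
2\,\alg\ \ge\ \tau m_2+\tfrac12(m-m_2)-O(1).
\]
The optimum also serves these class-$2$ demands. They are larger than $\tau$, so no two share a machine, and a machine holding one has load at most $\min\{1,B-\tau\}\le2\tau$. Hence $2\,\opt\le2\tau m_2+(m-m_2)$, which gives $\alg\ge\frac12\opt-O(1)$. Since also $\opt\ge\alg\ge m/6-O(1)$, the ratio is at least $\frac12-O(\frac1m)$.

\subsection{Hardness}

Let $8\le k\le m/4$ and $\e:=\frac1{100m}$. Let $X$ be the set of integers $x\in[2,k-3]$ for which $m-k-x$ is even. For $x\in X$, put $\ell:=(m-k-x)/2$ and consider the following $m$ demands, in this order:
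\[
k\text{ of size }\tau-2\e,\qquad x\text{ of size }\tau+\e,\qquad \ell\text{ of size }\tau+3\e,\qquad \ell\text{ of size }\tau-6\e .
\]
All of them fit, one per edge, on three disjoint cycles. A cycle of length $2x$ alternates between the first two groups, a cycle of length $k-x$ holds the rest of the first group, and a cycle of length $2\ell$ alternates between the last two groups.

One of the inequalities $2\tau\le1$ and $3\tau\le B$ is tight. So a machine holds at most two demands from the first three groups, and if it holds two, then one is from the first group and neither is from the third. Suppose that after the first group the algorithm has $z$ machines with exactly one demand. After the second group it has used at least
\[
k+z/2+\max\{0,2x-z\}\ =\ k+x+|x-z/2|
\]
machines. The third group needs $m-k-x$ other machines. Thus, unless $z=2x$, the algorithm serves fewer than $k+x+\ell\le m/2+k$ demands, and its ratio is at most $\frac12+O(k/m)$.

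Against a deterministic algorithm, take $k=8$. Then $|X|=2$, and we choose $x\ne z/2$. Against a randomized algorithm, take $k=\lceil\sqrt m\rceil$ and choose $x\in X$ uniformly. Then $z=2x$ has probability $O(1/k)$, so the expected ratio is at most $\frac12+O(1/\sqrt m)$. This proves Theorem~\ref{thm:worst}.

\section{Square-Root Regret in the Stochastic Model}\label{sec:stoch}

In this section we prove Theorem~\ref{thm:main}. We identify a multiset of demands with its counting measure on $(0,\sigma]$. For a finite signed measure $\nu$ on this interval, write $f(\nu):=\int f\,d\nu$ and $\vol(\nu):=\int s\,d\nu(s)$. The \emph{size classes} are $I_j:=(2^{-j-1},2^{-j}]$ for $j\ge0$.

\subsection{Algorithm}

We use two subroutines. The first, \FF, is from~\cite[Lemma 6]{MMZ}. It opens machines in disjoint pairs and puts each demand on the first pair whose load stays at most $\sigma$. At most one open pair has load at most $\sigma/2$, and $\sigma\ge\frac12$. So it uses at most $8V+2$ machines for volume $V$.

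The second is the offline algorithm of Theorem~\ref{thm:off} below. Fix an absolute constant $A\ge1$ such that, for all $v\ge1$, it uses at most $Av$ machines on every input of volume at most $v$.

\paragraph{FailoverByVolume.} A single run of \FF\ is maintained throughout. If it needs a new pair and fewer than two machines are unopened, the algorithm stops. Send demands to \FF\ until the served volume is at least $2$. Then repeat the following \emph{phase}.
\begin{enumerate}
\item Let $w$ be the volume served so far and $r$ the number of unopened machines. Set $v:=\min\{w,\frac r{2A}\}$. If $v<2$, stop.
\item Let $P$ be the longest prefix of the served demands with $\vol(P)\le v$. Compute an offline assignment of $P$, the \emph{template}, and open new machines for it. Each demand of $P$ becomes an empty \emph{slot} of the same size on its edge.
\item Put each arriving demand in the smallest free slot of its own size class that is at least as large as the demand. If there is none, the demand \emph{overflows} to \FF. The phase is \emph{complete} as soon as the demands served in it have volume at least $v$.
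\end{enumerate}
A template uses at most $Av\le r/2$ machines, so Step 2 can always be carried out. Decreasing sizes preserves both constraints, so the assignment is feasible. If $W$ is the multiset of demands served in the phase, then
\begin{equation}\label{eq:vols}
v-1<\vol(P)\le v\qquad\text{and}\qquad\vol(W)<v+1 .
\end{equation}

\subsection{Analysis}

A \emph{weight function} is a map $f:(0,\sigma]\to[0,\infty)$ with $f(C)\le1$ for every configuration $C$. Let $\cF$ be the set of nondecreasing weight functions. For a measure $\nu\ge0$, define
\[
\Lambda(\nu):=\sup_{f\in\cF}f(\nu).
\]
Every weight function $g$ is dominated by $s\mapsto\sup_{s'\le s}g(s')$, which belongs to $\cF$. So the supremum may also be taken over all weight functions.

If at most $k\ge1$ copies of $s$ form a configuration, then $(k+2)s>1$. Hence every weight function has $f(s)\le1/k\le3s$. Since the identity is in $\cF$,
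\begin{equation}\label{eq:Lvol}
\vol(\nu)\le\Lambda(\nu)\le3\vol(\nu).
\end{equation}
Each demand lies on two machines, so every feasible assignment of $J$ uses at least $2\Lambda(J)$ machines.

\paragraph{First component (Section~\ref{sec:off}).} This lower bound can nearly be attained.

\begin{thm}\label{thm:off}
A deterministic poly-time algorithm assigns any multiset $J$ of demands feasibly to at most $2\Lambda(J)+O\big(1+\sqrt{\vol(J)}\big)$ machines.
\end{thm}

\paragraph{Second component (Section~\ref{sec:conv}).} For a finite signed measure $\nu$, let
\[
\|\nu\|_*:=\sum_{j\ge0}2^{-j}\sup_{2^{-j-1}\le y\le2^{-j}}\big|\nu\big((y,2^{-j}]\big)\big| .
\]
If $\nu\ge0$, then $\|\nu\|_*\le2\vol(\nu)$. Fix a finite measure $\pi\ge0$ with $\vol(\pi)=1$. A \emph{window} is a run of consecutive demands, and its \emph{discrepancy} is
\[
\disc(W):=\|W-\vol(W)\,\pi\|_*\ \le\ 4\vol(W).
\]
Let $\omega(v)$ be the largest discrepancy of a window that has volume at most $v$ and lies inside the longest input prefix of volume at most $m$. Finally, set
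\[
D:=\sum_{k=0}^{\lceil\log_2m\rceil}\omega(2^k).
\]

\begin{thm}\label{thm:conv}
Suppose $\mu$ has mean $\bar s>0$, and let $\pi$ be the restriction of $\mu/\bar s$ to $(0,\sigma]$. In both stochastic models, $\|D\|_p:=(\E D^p)^{1/p}=O(\sqrt{pm})$ for all $p\ge4$.
\end{thm}

The link between the two components is the following deterministic statement.

\begin{lemma}\label{lem:det}
For every input and every $\pi$, \textup{FailoverByVolume} runs $O(\log m)$ phases and has regret $O(\sqrt m+D)$. If it stops before the input ends, then $m=O(1+\alg)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The running time is polynomial because there are $O(\log m)$ calls to the offline algorithm. The case $\bar s=0$ is trivial. Otherwise, Lemma~\ref{lem:det} and Theorem~\ref{thm:conv} with $p=4$ give expected regret $O(\sqrt m)$.

Now take $p=\max\{4,\ln(1/\delta)\}$. By Markov's inequality, $\Pr(D>e\|D\|_p)\le e^{-p}\le\delta$. So with probability at least $1-\delta$ the regret is $O(\sqrt{m\log(2/\delta)})$. If the regret is positive, then $m=O(1+\opt)$ by Lemma~\ref{lem:det}, which gives the claim when $\opt\ge1$. When $\opt<1$, the regret is at most $\opt\le\sqrt{\opt}$.
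\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:det}}

We first show that discrepancy controls both $\Lambda$ and the overflow. Let $\kappa:=2\Lambda(\pi)\in[2,6]$, the number of machines needed per unit of volume under the profile $\pi$.

\begin{lemma}\label{lem:lip}
If $f$ is nondecreasing and $0\le f(s)\le\beta s$, then $|f(\nu)|\le\beta\|\nu\|_*$. Consequently, every window $W$ satisfies $|2\Lambda(W)-\kappa\vol(W)|\le6\disc(W)$.
\end{lemma}

\begin{proof}
We have $\int_{I_j}f\,d\nu=\int_0^{\beta2^{-j}}\nu(I_j\cap\{f>x\})\,dx$. Up to points outside $(0,\sigma]$, the set $I_j\cap\{f>x\}$ is an interval $(y,2^{-j}]$ or a decreasing intersection of such intervals. Summing over $j$ gives the first claim. For the second, apply the first to each $f\in\cF$, with $\beta=3$ and $\nu=W-\vol(W)\pi$, and take suprema.
\end{proof}

\begin{lemma}\label{lem:overflow}
The volume that overflows in a phase is at most $\disc(P)+\disc(W)+4$.
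\end{lemma}

\begin{proof}
Fix a class $I_j$. Let $y$ be the size of its largest slot that is still free at the end of the phase, or $y=2^{-j-1}$ if there is none. A demand of this class with size at most $y$ neither overflows nor takes a slot larger than $y$, because that free slot was available to it. Hence all slots larger than $y$ are taken by demands larger than $y$, and exactly $(W-P)((y,2^{-j}])$ demands of the class overflow. Each has size at most $2^{-j}$. Now write
\[
W-P=\big(W-\vol(W)\pi\big)-\big(P-\vol(P)\pi\big)+\big(\vol(W)-\vol(P)\big)\pi
\]
and sum over $j$. The last term contributes at most $2\|\pi\|_*\le4$ by~\eqref{eq:vols}.
\end{proof}

Let $v_i,P_i,W_i$ denote the objects of phase $i$, and let $M_i$ be the number of machines in its template. Note that $3\le v_i+1\le m$, since $v_i\le w\le m/2$.

\paragraph{Counting phases.} In a complete phase with $v_i=w$, the served volume at least doubles. In a phase with $v_i=\frac r{2A}$, the template uses at least $2\vol(P_i)>2v_i-2\ge v_i$ machines, so $r$ shrinks by a factor of at least $1-\frac1{2A}$. Thus, for each $k$, only $O(1)$ phases have $v_i+1\in(2^{k-1},2^k]$. There are therefore $O(\log m)$ phases, and
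\begin{equation}\label{eq:sum}
\sum_i\big(\sqrt{v_i}+\omega(v_i+1)\big)=O(\sqrt m+D).
\end{equation}

\paragraph{Counting machines.} Assume that the algorithm stops before the input ends, since otherwise the regret is zero. Let $F$ be the number of machines opened by \FF. We claim that
\begin{equation}\label{eq:count}
m\ \le\sum_{i\text{ complete}}M_i+3F+O(1).
\end{equation}
This is clear if the algorithm stops before the first phase, or in Step 1, where $r<4A$. Suppose instead that it stops inside a phase that began with $r$ unopened machines. The template took at most $r/2$ of them, so \FF\ opened at least $r/2-1$. Thus $r\le2F+2$, and \eqref{eq:count} follows.

For a complete phase, $M_i\le Av_i\le A\vol(W_i)$. Also $F\le8\,\alg+2$. So \eqref{eq:count} gives $m=O(1+\alg)$.

For the regret we need sharper estimates. By Theorem~\ref{thm:off} and Lemma~\ref{lem:lip}, a complete phase has
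\[
M_i\le2\Lambda(P_i)+O(\sqrt{v_i})\le\kappa\vol(W_i)+6\,\omega(v_i)+O(\sqrt{v_i}).
\]
By Lemma~\ref{lem:overflow}, $F\le O(1)+8\sum_i(2\omega(v_i+1)+4)$. Substituting both into~\eqref{eq:count} and using~\eqref{eq:sum} gives
\[
m\le\kappa\,\alg+O(\sqrt m+D).
\]
On the other hand, the prefix $Q$ served by the optimum fits on $m$ machines, so
\[
m\ge2\Lambda(Q)\ge\kappa\,\opt-6\,\omega(m)\ge\kappa\,\opt-6D.
\]
Since $\kappa\ge2$, the last two displays prove Lemma~\ref{lem:det}.

\section{Offline Machine Minimization}\label{sec:off}

In this section we prove Theorem~\ref{thm:off}. Let $V:=\vol(J)$. If $V<16$ we use \FF, so assume $V\ge16$ and put $\theta:=1/\lceil\sqrt V\rceil\le\frac14$. Each of the three steps below \emph{sets aside} some demands, and these are given to \FF\ at the end.

\subsection{Configuration LP}

Let $n_s(J)$ be the multiplicity of size $s$ in $J$. By LP duality,
\begin{equation}\label{eq:LP}
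\Lambda(J)=\min\Big\{\sum_Cx_C\ :\ \sum_Cn_s(C)\,x_C\ge n_s(J)\ \ \forall s,\quad x\ge0\Big\},
\end{equation}
where $C$ ranges over the configurations made of sizes that occur in $J$. Indeed, a dual solution extended by zero is a weight function. This is the LP of~\cite{MMZ} with its right-hand side halved.

Once the largest size in $C$ is guessed, the pricing problem is a knapsack problem and has an FPTAS. Hence a solution of value at most $\Lambda(J)+1$, with at most one nonzero variable per distinct size, can be found in polynomial time~\cite{KK,PST}; see also~\cite[Lemma 4]{MMZ}.

\subsection{Bundling tiny demands}

Greedily merge the demands smaller than $\theta$ into \emph{bundles} with sizes in $[\theta,2\theta)$, and set aside the leftover volume, which is less than $\theta$. Let $J'$ consist of the bundles and the demands of size at least $\theta$. From now on each bundle is treated as one demand.

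\begin{lemma}\label{lem:bundle}
$\Lambda(J')\le(1+12\theta)\Lambda(J)$.
\end{lemma}

\begin{proof}
We may assume that there is a bundle. Fix $f\in\cF$, and let $b$ be a bundle size maximizing $\rho:=f(b)/b\le3$. Define $g(s):=\rho s$ for $s<\theta$ and $g(s):=f(s)$ otherwise. Then $f(J')\le g(J)$, so it suffices to show that $g(C)\le1+12\theta$ for every configuration $C$.

Let $z$ be the volume of the elements of $C$ smaller than $\theta$. Replace them by $k:=\max\{0,\lfloor z/b\rfloor-1\}$ copies of $b$, and call the result $C'$. If $k=0$, we have only deleted elements. If $k\ge1$, the volume drops by at least $b$ and the maximum rises by at most $b$. In both cases $C'$ is a configuration, and $z-kb<2b<4\theta$. Thus $g(C)=f(C')+\rho(z-kb)\le1+12\theta$.
\end{proof}

\subsection{Rounding}

This step is the iterated rounding of Karmarkar and Karp~\cite{KK}. We include the proof because our configurations are not those of Bin Packing.

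\begin{lemma}\label{lem:round}
In polynomial time we can set aside volume $O(\log^2V)$ from $J'$ and partition the rest into at most $\Lambda(J')+O(\log V)$ configurations.
\end{lemma}

\begin{proof}
Let $H$ be the multiset of remaining demands, initially $J'$. In one round, sort each class $I_j$ of $H$ in decreasing order and cut it into groups of $2^{j+2}$ demands, the last of which may be smaller. Set aside the first group of each class. It has volume at most $4$, and there are $O(\log V)$ classes. Round every other demand up to the largest size in its group, and call the result $H^+$.

Each rounded group is dominated by the preceding original group, so $\Lambda(H^+)\le\Lambda(H)$. A full group has volume more than $2$, so $H^+$ has at most $\vol(H)/2$ distinct sizes.

Compute a solution $x$ of~\eqref{eq:LP} for $H^+$ as above. Take $\lfloor x_C\rfloor$ copies of each $C$ and fill them with demands as far as possible. The unplaced demands $H_1$, once rounded, are covered by the fractional parts of $x$. Returning them to their original sizes, we get
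\[
\vol(H_1)\le\Lambda(H_1)\le\sum_C(x_C-\lfloor x_C\rfloor)\le\tfrac12\vol(H),\qquad\sum_C\lfloor x_C\rfloor+\Lambda(H_1)\le\Lambda(H)+1 .
\]
Continue with $H_1$. Once the volume is at most $2$, every class has at most one group and everything is set aside. So there are $O(\log V)$ rounds, and summing over them proves the lemma.
\end{proof}

\subsection{Matching configurations}

So far each demand lies in one configuration. We now give it a second endpoint without using any edge twice.

\begin{lemma}\label{lem:realize}
Let $C_1,\dots,C_N$ be configurations with all sizes at least $\theta$. In polynomial time we can set aside volume at most $2/\theta$ and assign their remaining demands feasibly to $2N$ machines.
\end{lemma}

\begin{proof}
Take machines $u_1,\dots,u_N$ and $u'_1,\dots,u'_N$, and keep a \emph{pool} of slots, initially empty. Process the demands in nonincreasing order of size. For a demand of size $s$ from $C_i$, do the following.
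\begin{enumerate}
\item Add to the pool a slot of size $s$ on machine $u'_i$.
\item If the pool has a slot on a machine $u'_h$ such that the edge $u_iu'_h$ is unused, assign the demand to this edge and remove the slot. Otherwise, set the demand aside.
\end{enumerate}
Every slot in the pool is at least as large as the current demand. So the demands on $u_i$, and those on $u'_i$, are obtained from $C_i$ by deleting and decreasing elements. No edge carries two demands, so the assignment is feasible.

After each demand is processed, the number of slots in the pool equals the number of demands set aside so far. Suppose the $k$th demand to be set aside has size $s$ and comes from $C_i$. At that moment the pool has $k$ slots, all on machines joined to $u_i$ by used edges. All sizes seen so far are at least $s$. So there are at most $1/s$ such machines, and each has at most $1/s$ slots. Therefore $k\le1/s^2$, which gives $s\le k^{-1/2}$ and $k\le\theta^{-2}$. The volume set aside is at most $\sum_{k\le\theta^{-2}}k^{-1/2}\le2/\theta$.
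\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:off}]
Apply the three steps in order. By Lemmas~\ref{lem:bundle} and~\ref{lem:round} and by~\eqref{eq:Lvol}, the number of configurations is $N\le\Lambda(J)+36\theta V+O(\log V)=\Lambda(J)+O(\sqrt V)$. Lemma~\ref{lem:realize} uses $2N$ machines. The total volume set aside is at most $\theta+O(\log^2V)+2/\theta=O(\sqrt V)$, and \FF\ places it on $O(\sqrt V)$ further machines. Finally, replace each bundle by its members.
\end{proof}

\section{Rate of Convergence of Windows}\label{sec:conv}

In this section we prove Theorem~\ref{thm:conv}. Let $|W|$ be the number of demands in a window $W$, including those of size zero, and let $\dev(W):=\|W-|W|\mu\|_*$. Lemma~\ref{lem:lip}, applied to the identity function, gives
\begin{equation}\label{eq:devvol}
\big|\vol(W)-|W|\bar s\big|\le\dev(W).
\end{equation}
Since $\mu=\bar s\pi$ on $(0,\sigma]$ and $\|\pi\|_*\le2$, it follows that $\disc(W)\le3\dev(W)$. We first bound $\dev$ within one block of demands, using the standard inequalities listed in Appendix~\ref{app:conc}.

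\begin{lemma}\label{lem:block}
Fix $k$ consecutive positions of the input with $k\bar s\le u$, and let $W_t$ be the window formed by the first $t$ of them. In both models, for $p\ge4$,
\[
\Big\|\max_{t\le k}\dev(W_t)\Big\|_p=O(\sqrt{pu}+p).
\]
\end{lemma}

\begin{proof}
Write $S_t:=W_t-t\mu$, so that $\dev(W_t)=\|S_t\|_*$.

\emph{Fixed $t$, i.i.d.\ model.} The number $N_j$ of demands of $W_t$ in $I_j$ is binomial with mean $\lambda_j\le2^{j+1}u$. By Bernstein's inequality, $\|N_j-\lambda_j\|_p=O(\sqrt{p\lambda_j}+p)$. Given $N_j$, these demands are i.i.d.\ from $\mu$ conditioned on $I_j$. So the DKW inequality gives
\[
\Big\|\sup_y\big|S_t\big((y,2^{-j}]\big)\big|\Big\|_p\le\|N_j-\lambda_j\|_p+O\Big(\sqrt{p\|N_j\|_p}\Big)=O\big(\sqrt{p\lambda_j}+p\big).
\]
Multiplying by $2^{-j}$ and summing over $j$ yields $\|\dev(W_t)\|_p=O(\sqrt{pu}+p)$.

\emph{Fixed $t$, random order.} We use Hoeffding's comparison~\cite{Hoeffding}, whose short proof we recall. Draw $t$ of the $n$ demands with replacement, and extend the set of distinct demands drawn to a set $U$ of $t$ demands, uniformly at random. By symmetry $U$ is uniform, and given $U$, each of its members was drawn once in expectation. By Jensen's inequality, the $p$th moment of $\dev$ for $U$ is at most that for the i.i.d.\ sample.

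\emph{The maximum.} In both models the demands are exchangeable, so $S_t/t$ is a reverse martingale and $\|S_t\|_*/t$ is a reverse submartingale. Let $\ell:=\lceil k/2\rceil$. Doob's inequality gives
\[
\Big\|\max_{\ell\le t\le k}\dev(W_t)\Big\|_p\le\frac43\cdot\frac k\ell\,\|\dev(W_\ell)\|_p\le\frac83\,\|\dev(W_\ell)\|_p .
\]
For $t<\ell$, we have $\dev(W_t)\le\dev(W_k)+\dev(W_k\setminus W_t)$, and $W_k\setminus W_t$ is a suffix of length at least $\ell$. Reversing the block preserves its distribution, so the displayed bound also holds for these suffixes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Fix $v\in[1,2m]$. Cut the input into blocks of $h:=\lceil2v/\bar s\rceil$ demands, the last of which may be short. Note that $2v\le h\bar s\le3v$. Let $Z$ be the maximum of $\dev$ over all prefixes of the first $q:=\lceil m/v\rceil\le3m/v$ blocks, taken block by block.

We claim that $\omega(v)\le9Z$. If $Z\ge v$, this follows from $\omega(v)\le4v$. If $Z<v$, then by~\eqref{eq:devvol} every full block among the first $q$ has volume more than $v$. So the longest prefix of volume at most $m$ lies within the first $q$ blocks, and a window $W$ in it of volume at most $v$ meets at most two blocks. Then $\dev(W)\le3Z$, and so $\disc(W)\le9Z$.

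If $p\le v$, the claim and Lemma~\ref{lem:block} give
\[
\|\omega(v)\|_p\le q^{1/p}\cdot O(\sqrt{pv}+p)=O\big((m/v)^{1/4}\sqrt{pv}\big).
\]
If $p>v$, the same bound holds because $\omega(v)\le4v\le4\sqrt{pv}$. Summing $O(\sqrt p\,m^{1/4}v^{1/4})$ over the powers of two $v\le2m$ gives $\|D\|_p=O(\sqrt{pm})$.
\end{proof}

\section{Lower Bound on the Regret}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}(a). Part (b) is proved in Appendix~\ref{app:fixed}. We use the sizes
\[
c:=\min\{\tfrac13,\tfrac B4\},\qquad b:=c+\tfrac1{100},\qquad a:=\min\{\tfrac12,\tfrac B3\}+\tfrac1{100},
\]
which satisfy $\frac14\le c<b<a\le\sigma$. The pair $\{a,b\}$ is a configuration and $\{a,a\}$ is not. The triple $\{c,c,c\}$ is a configuration with a tight constraint, so it is the only configuration of these sizes with more than two elements.

\begin{prop}\label{prop:lower}
There are absolute constants $\gamma_1,\Gamma_1>0$ such that the following holds for $m$ large enough and $\sqrt m\le K\le m/1000$. Let $\mu(c)=K/m$ and $\mu(a)=\mu(b)=\frac12(1-K/m)$. On $n\ge2m$ i.i.d.\ demands, every online algorithm has regret at least $K/50$ with probability at least $\gamma_1e^{-\Gamma_1K^2/m}$.
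\end{prop}

Theorem~\ref{thm:lower}(a) follows by taking $K:=\sqrt{m\ln(1/\delta)/(2\Gamma_1)}$. For small enough $\gamma$, this $K$ lies in the allowed range and $\gamma_1\sqrt\delta\ge\delta$.

\begin{proof}
Let $N_a(t),N_b(t),N_c(t)$ count the sizes among the first $t$ demands. Put $t_0:=\lfloor0.9m\rfloor$ and $t_1:=\lfloor1.1m\rfloor$. By Chebyshev's inequality, with probability at least $\frac12$,
\begin{equation}\label{eq:good}
N_c(t_0)\ge0.8K,\qquad N_c(t_1)\le1.2K,\qquad|N_a(t_0)-N_b(t_0)|\le3\sqrt m .
\end{equation}
Condition on the positions of all the $c$'s, on the first $t_0$ demands, and on the random bits of the algorithm, and assume that \eqref{eq:good} holds. The other demands after time $t_0$ are independent fair choices between $a$ and $b$.

In each case below we need these choices, up to some time determined by the conditioning, to favor a given size by at least $4.2K$. There will be between $m/20$ and $m$ choices. By Lemma~\ref{lem:anti}, such an event has probability $\Omega(e^{-O(K^2/m)})$.

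At time $t_0$, let $z$ machines hold exactly one $c$, and let $y$ machines hold two or three. If the algorithm has served $t_0$ demands, then $z+3y\ge2N_c(t_0)\ge1.6K$, so $y\ge K/5$ or $z\ge K$.

\paragraph{Case 1: $y\ge K/5$, or the algorithm has served fewer than $t_0$ demands.} Let $h:=\lfloor m/2\rfloor$, and suppose that the choices in $(t_0,2h]$ favor $a$ by at least $4.2K\ge1.2K+3\sqrt m$. Then $N_a(2h)-N_b(2h)\ge N_c(2h)$, that is, $N_a(2h)\ge h$. The prefix ending with the $h$th $a$ therefore contains at most $h$ other demands. It fits on a cycle of length $2h$ with the $a$'s on alternate edges.

A machine holds at most one $a$, and holds none if it has two $c$'s. So the algorithm serves at most $(m-y)/2$ of the $a$'s, or at most $N_a(t_0)\le0.45m+1.5\sqrt m$ of them if it stopped early. Either way it misses at least $K/10-1$ of the first $h$. Its regret is at least $\frac13(K/10-1)\ge K/50$.

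\paragraph{Case 2: $z\ge K$ and the algorithm has served $t_0$ demands.} Define
\[
\Phi(t):=N_a(t)+N_b(t)+\tfrac23N_c(t)=t-\tfrac13N_c(t),
\]
and let $T$ be the last time with $\Phi(T)\le m-7$. This time is determined by the positions of the $c$'s. It satisfies $m-7\le T<t_1$ and $\Phi(T)>m-8$.

Suppose that the choices in $(t_0,T]$ favor $b$ by at least $4.2K$, so that $N_b(T)\ge N_a(T)$. Then the first $T$ demands fit, one per edge, on the following disjoint graphs: a cycle of length $2N_a(T)$ that alternates $a$ and $b$, a cycle of length $\max\{3,N_b(T)-N_a(T)\}$ for the other $b$'s, and $\lceil N_c(T)/6\rceil$ four-cliques for the $c$'s. These use at most $\Phi(T)+7\le m$ machines.

Let $t$ be the smaller of $T$ and the number of demands that the algorithm serves. Give weight $\frac12$ to $a$ and $b$, and weight $\frac13$ to $c$. At time $t$ the weights of the machines sum to $\Phi(t)$. Every machine has weight at most $1$, and a machine with one or two $c$'s has weight at most $\frac56$. At most $0.4K$ further $c$'s arrive by time $t$, each on two machines. So at most $0.4K$ of the $z$ machines reach three $c$'s, and $\Phi(t)\le m-\frac16\cdot0.6K$. Hence
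\[
T-t\ge\Phi(T)-\Phi(t)\ge K/10-8,
\]
and the regret is at least $\frac14(K/10-8)\ge K/50$.
\end{proof}

\appendix

\section{Probabilistic Inequalities}\label{app:conc}

We use the following standard facts, for $p\ge4$.

\begin{lemma}[Bernstein; see~\cite{BLM}]
If $N$ is binomial with mean $\lambda$, then $\|N-\lambda\|_p=O(\sqrt{p\lambda}+p)$.
\end{lemma}

\begin{lemma}[DKW~\cite{Massart}]
Let $G_N$ be the empirical distribution function of $N$ i.i.d.\ samples with distribution function $G$, and let $Y:=N\sup_x|G_N(x)-G(x)|$. Then $\Pr(Y>y)\le2e^{-2y^2/N}$, and hence $\|Y\|_p=O(\sqrt{pN})$.
\end{lemma}

\begin{lemma}[Doob]
A nonnegative submartingale $Y_1,\dots,Y_k$ satisfies $\|\max_tY_t\|_p\le\frac p{p-1}\|Y_k\|_p$.
\end{lemma}

\begin{lemma}[Binomial tail, by Stirling's formula]\label{lem:anti}
There are absolute constants $\gamma_0,\Gamma_0>0$ such that, for $0\le x\le k/8$, a sum of $k$ independent uniform signs is at least $x$ with probability at least $\gamma_0e^{-\Gamma_0x^2/k}$.
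\end{lemma}

\section{A Single Hard Distribution}\label{app:fixed}

Here we prove Theorem~\ref{thm:lower}(b). Since $B\ge2$, the Nominal constraints imply the Failover constraints. So demands that can be partitioned into $k$ sets of volume at most $1$ fit on $2k$ machines. In this appendix $a:=\frac23$ and $b:=\frac13$. The next lemma adds a new rare size to a distribution while keeping the earlier ones.

\begin{lemma}\label{lem:step}
Fix $j\ge1$ and $p_1,\dots,p_{j-1}>0$ with sum at most $\frac14$. Let $\mu_m$ give mass $p_i$ to $4^{-i}$ for $i<j$, give mass $m^{-1/2}$ to $4^{-j}$, and split the rest equally between $a$ and $b$. Then every online algorithm has expected regret $\Omega(\sqrt m)$ on $3m$ i.i.d.\ demands from $\mu_m$, as $m\to\infty$. The constants depend only on $j$ and the $p_i$.
\end{lemma}

\begin{proof}
Call the demands of size $4^{-j}$ \emph{rare}, and put $u:=4^{-j}/3$. Note that $b-4u=\sum_{i=1}^{j-1}4^{-i}$ is the largest multiple of $4^{-(j-1)}$ not exceeding $b$. Define two weights. Let $f_-(s):=s$, and let $f_+$ agree with $f_-$ except that
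\[
f_+(a):=a+4u,\qquad f_+(b):=b-4u,\qquad f_+(4^{-j}):=0 .
\]
We need three facts about a machine of load at most $1$.
\begin{enumerate}
\item[(i)] Both of its weights are at most $1$. This is clear unless it holds an $a$ and no $b$. In that case its demands of sizes $4^{-i}$ with $i<j$ have volume at most $b-4u$.
\item[(ii)] If it holds $k\ge2$ rare demands, its $f_+$-weight is at most $1+4u-3uk\le1-uk$.
\item[(iii)] If it holds $k\in\{1,2,3\}$ rare demands, its $f_-$-weight is at most $1-u$. Indeed, its load divided by $u$ is an integer congruent to $3k$ modulo $4$, while $1/u$ is divisible by $4$.
\end{enumerate}

\paragraph{The bad event.} Let $\bar s\ge\frac14$ be the mean of $\mu_m$. Put $H:=m/(2\bar s)\le2m$, $K:=H/\sqrt m$ and $t_0:=\lfloor0.9H\rfloor$, and let $\cT$ be the set of integers in $[0.95H,1.1H]$. Let $\Delta(t)$ be the number of $a$'s minus the number of $b$'s among the first $t$ demands. Consider the events
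\begin{align*}
E_0&:\ |\Delta(t_0)|\le K/4,\\
E_-&:\ \Delta(t)-\Delta(t_0)\le-K/4\ \text{ for all }t\in\cT,\\
E_+&:\ \Delta(t)-\Delta(t_0)\in[2.25K,2.75K]\ \text{ for all }t\in\cT .
\end{align*}
After rescaling, $\Delta$ converges to a Brownian motion by Donsker's theorem. So each of these events has probability $\Omega(1)$. Moreover, $E_-$ and $E_+$ are independent of the first $t_0$ demands.

Choose the sign $-$ if the algorithm serves $t_0$ demands and at least $K$ machines then hold exactly one rare demand. Otherwise choose the sign $+$. With probability $\Omega(1)$, both $E_0$ and the event of the chosen sign occur, together with the following, which hold with probability $1-o(1)$:
\begin{itemize}
\item at least $0.8K$ rare demands arrive by time $t_0$, and at most $1.2K$ by time $1.1H$;
\item at least $3K$ demands of each size $4^{-i}$ with $i<j$ arrive by time $t_0$;
\item the first $t$ demands have volume $t\bar s+o(m)$, uniformly for $t\le1.1H$.
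\end{itemize}
Assume all of this, and let $\Phi(t)$ be the weight of the first $t$ demands under the chosen sign.

\paragraph{The optimum.} For $t\in\cT$, we partition the first $t$ demands into sets of volume at most $1$, all but two of which have weight exactly $1$. First form as many sets $\{a,b\}$ as possible. For the sign $-$ we have $\Delta(t)\le0$, and we put the remaining $b$'s in triples. For the sign $+$ we have $2K\le\Delta(t)\le3K$. We give each remaining $a$ one demand of each size $4^{-i}$ with $i<j$, and at most one rare demand, using up all the rare demands. In both cases, the remaining sizes are powers of $\frac14$. Packing them in decreasing order fills every set but the last exactly. So the first $t$ demands fit on $2\Phi(t)+4$ machines.

On $\cT$, the weight $\Phi(t)$ is within $O(K)$ of the volume, which grows from $0.475m+o(m)$ to $0.55m+o(m)$. Hence the last time $T$ with $2\Phi(T)\le m-4$ lies in $\cT$. The optimum serves at least $T$ demands, and $2\Phi(T)>m-6$.

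\paragraph{The algorithm.} If it serves fewer than $t_0$ demands, its regret is $\Omega(m)$. Otherwise, let $t$ be the smaller of $T$ and the number of demands that it serves.

For the sign $-$, at most $0.4K$ rare demands arrive in $(t_0,t]$. So at time $t$, at least $K-0.8K/3\ge0.6K$ machines hold between one and three rare demands. For the sign $+$, at least $1.6K-K=0.6K$ endpoints of rare demands lie on machines that hold two or more rare demands. By (i)--(iii), in both cases $2\Phi(t)\le m-0.6uK$. Thus $\Phi(T)-\Phi(t)\ge0.3uK-3$. Since $f_\pm(s)\le2s$, the regret is $\Omega(\sqrt m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Set $m_0:=1$. We choose $m_1<m_2<\cdots$ in turn and put $p_j:=m_j^{-1/2}$. Given $p_1,\dots,p_{j-1}$, take $m_j$ so large that $p_j\le2^{-j}/(4m_{j-1}^2)$ and Lemma~\ref{lem:step} gives expected regret at least $g(m_j)+1$. This is possible because $g(m)=o(\sqrt m)$. Note that $\sum_jp_j\le\frac14$.

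Let $\mu$ give mass $p_j$ to $4^{-j}$ for every $j\ge1$, and split the rest equally between $a$ and $b$. The laws of $3m_j$ samples from $\mu$ and from the distribution used at step $j$ differ in total variation by at most $3m_j\sum_{i>j}p_i\le1/m_j$. The regret never exceeds $m_j/2$. So under $\mu$, with $m_j$ machines, every online algorithm has expected regret at least $g(m_j)$.
\end{proof}

\end{document}
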